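\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\def\hat{\widehat}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf On the exact threshold for pattern formation in the nonlocal Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the nonlocal Fisher-KPP equation with the top hat kernel has a non-constant positive bounded steady state if and only if the state $1$ is linearly unstable. Up to and including the Turing threshold, every non-trivial nonnegative bounded solution of the Cauchy problem converges to $1$ behind the front. We also find the exact threshold at a given period for a class of bell-shaped kernels. For general kernels, we show that patterns may exist at an arbitrarily small fraction of the Turing threshold.
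\end{abstract}

\section{Introduction and main results}

The equation
\begin{equation}\label{eq}
u_t=u_{xx}+\mu\,u\,(1-\phi*u),\qquad x\in\R,
\end{equation}
describes a population whose members diffuse and compete at a distance. Throughout the paper, $\mu>0$ and
\begin{equation}\label{hyp}
\phi\ge0\hbox{ is even},\qquad \int_\R\phi=1,\qquad \phi\hbox{ is bounded away from $0$ near the origin}.
\end{equation}
We call a \emph{pattern} a non-constant positive bounded solution of
\begin{equation}\label{stat}
u''+\mu\,u\,(1-\phi*u)=0\quad\hbox{in }\R.
\end{equation}
Set $\hat\phi(\xi)=\int\phi(x)e^{-2i\pi\xi x}dx$. A small perturbation of $u\equiv1$ with frequency $\xi$ grows at the rate
\[
\lambda_\mu(\xi)=-4\pi^2\xi^2-\mu\,\hat\phi(\xi).
\]
Hence $1$ is linearly unstable exactly when $\mu$ exceeds the Turing threshold
\[
\mu_c(\phi)=\inf\Big\{\frac{4\pi^2\xi^2}{|\hat\phi(\xi)|}\ :\ \hat\phi(\xi)<0\Big\}.
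\]
Our question is whether this linear threshold decides the existence of patterns.

\subsubsection*{Known results and numerical observations}

Hamel and Ryzhik \cite[Theorem 1.1]{hr} proved the following. If $\hat\phi(k_0/L)<0$ for exactly one integer $k_0\ge1$, then there is an $L$-periodic pattern whenever
\begin{equation}\label{mustar}
\mu>\mu^*=\frac{4\pi^2k_0^2}{L^2\,|\hat\phi(k_0/L)|}.
\end{equation}
Faye and Holzer \cite{fh} described the small periodic patterns for $\mu$ near $\mu_c$.

In the other direction, Berestycki, Nadin, Perthame and Ryzhik \cite{bnpr} excluded patterns when $\mu$ is small or $\hat\phi>0$, under regularity and moment assumptions on $\phi$ (see also \cite{ak}). Convergence to $1$ was obtained in \cite{p} for positive definite kernels in bounded domains, and in \cite{lcs} for a class of solutions that stay below $1$. We are not aware of any kernel with $\mu_c<+\infty$ for which non-existence was known up to $\mu_c$.

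The standard example is the top hat kernel $\phi_0=\mathbf 1_{[-1/2,1/2]}$. If $a\approx4.07815$ is the root of $\tan a=a/3$ in $(\pi,3\pi/2)$, then
\[
\mu_c(\phi_0)=4a^2\sqrt{a^2+9}\approx336.8 .
\]
This kernel was studied in detail by Needham, Billingham, Ladas and Meyer \cite{nblm}, whose critical diffusivity $\Delta_1\approx0.00297$ is $1/\mu_c(\phi_0)$. Their computations indicate that an invading front leaves the state $1$ behind it when $\mu\le\mu_c$, and a periodic state when $\mu>\mu_c$.

\subsubsection*{The top hat kernel}

For this kernel, the existence theorem of \cite{hr} can be turned into a necessary and sufficient condition. The non-existence part assumes no periodicity, symmetry or smallness.

\begin{theo}\label{th1}
Let $\phi=\phi_0$. Then $(\ref{stat})$ has a non-constant positive bounded solution if and only if $\mu>\mu_c$. In that case, it has a periodic one.
\end{theo}

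Non-existence follows from a Liouville theorem for the parabolic equation, which also identifies the state behind the front.

\begin{theo}\label{th2}
Let $\phi=\phi_0$ and $0<\mu\le\mu_c$. The only bounded classical solution of $(\ref{eq})$ in $\R\times\R$ with $\inf u>0$ is $u\equiv1$. Moreover, if $u$ solves $(\ref{eq})$ for $t>0$ with an initial condition $0\le u_0\in L^\infty(\R)$, $u_0\not\equiv0$, then
\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \max_{|x|\le ct}|u(t,x)-1|=0\quad\hbox{for all }0\le c<2\sqrt\mu .
\end{equation}
\end{theo}

By Theorem \ref{th1}, both conclusions fail for every $\mu>\mu_c$. The two theorems persist for kernels near $\phi_0$, including smooth ones, each with its own threshold (Remark \ref{robust}).

The idea of the proof is that the critical wave changes sign under a shift by half of its period. We split $u-1$ into a half-sum and a half-difference of two such translates, and treat the square of the half-difference as a new unknown. Together with explicit upper bounds for $u$, this turns the energy identities into a single quadratic inequality. That inequality can then be examined one frequency at a time.

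\subsubsection*{General kernels}

When the period is prescribed, we obtain the exact threshold for a much larger class.

\begin{theo}\label{th3}
Assume that $\phi$ is nonincreasing on $(0,+\infty)$, and let $L>0$ satisfy $\hat\phi(1/L)<0$ and $\hat\phi(1/L)\le\hat\phi(n/L)$ for all integers $n\ge2$. Let $\mu^*$ be given by $(\ref{mustar})$ with $k_0=1$. There is no $L$-periodic pattern for $\mu\le\mu^*$. There is one for every $\mu>\mu^*$, except possibly for the discrete set of values at which $\lambda_\mu(n/L)=0$ for some $n\ge2$.
\end{theo}

Under the hypothesis of \cite{hr} with $k_0=1$, there are no exceptional values. For such kernels and periods, (\ref{mustar}) is therefore necessary and sufficient. Theorem \ref{th3} also covers $\phi_0$ for every $L$ with $\hat\phi_0(1/L)<0$, because $|\sin ny|\le n|\sin y|$.

One might hope that Theorem \ref{th1} holds for all kernels. This is false, even up to a multiplicative constant.

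\begin{theo}\label{th4}
For every $\epsilon>0$, there is a bounded compactly supported kernel satisfying $(\ref{hyp})$, with $\mu_c<+\infty$, for which $(\ref{stat})$ has a periodic pattern at some $\mu<\epsilon\mu_c$.
\end{theo}

We do not characterize the kernels for which the Turing threshold is exact on the whole line.

Section \ref{sec2} gives the existence statements in Theorems \ref{th1} and \ref{th3}. The main part of the paper is Section \ref{sec3}, where we prove Theorem \ref{th2} and complete Theorem \ref{th1}. Sections \ref{sec4} and \ref{sec5} deal with Theorems \ref{th3} and \ref{th4}.

\section{Existence of patterns above the threshold}\label{sec2}

This section is a direct adaptation of the degree argument of \cite{hr}. The only change is in the choice of the period.

\begin{lem}\label{exist}
If $\lambda_\mu(1/L)>0$ and $\lambda_\mu(n/L)<0$ for all $n\ge2$, then there is an $L$-periodic pattern.
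\end{lem}

\noindent{\bf Proof.} On even $L$-periodic H\"older functions, consider the compact map
\[
T_\mu(u)=(1-\partial_x^2)^{-1}\big(u+\mu u(1-\phi*u)\big).
\]
By \cite[Lemmas 2.1--2.3]{hr}, which use only (\ref{hyp}), its positive fixed points lie between two positive constants, locally uniformly in $\mu>0$. By (\ref{stat}), they are then bounded in $C^2$. The same lemmas show that, for small $\mu$, the only positive fixed point is $1$ and that it has index $1$. By homotopy, the total Leray-Schauder degree of the positive fixed points is $1$ for every $\mu$.

The derivative $DT_\mu(1)$ is diagonal in the cosine basis, with eigenvalues
\[
1+\frac{\lambda_\mu(n/L)}{1+4\pi^2n^2/L^2},\qquad n\ge0.
\]
Exactly one of them exceeds $1$, and none equals $1$. Thus $1$ has index $-1$, and there is another positive fixed point. It cannot be constant.\hfill$\Box$\medskip

Suppose that $\phi$ is compactly supported and $\mu>\mu_c$. The analytic function $\lambda_\mu$ tends to $-\infty$ at infinity, so it has finitely many real zeros. Let $\xi^*=\sup\{\xi:\lambda_\mu(\xi)>0\}$. Choose $\xi\in(\xi^*/2,\xi^*)$ such that $\lambda_\mu(\xi)>0$ and no multiple of $\xi$ is a zero. Lemma \ref{exist} applies with $L=1/\xi$ and gives existence in Theorem \ref{th1}.

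For existence in Theorem \ref{th3}, apply the lemma with the period $L/n_0$, where $n_0$ is the largest integer such that $\lambda_\mu(n_0/L)>0$.

\section{The Liouville theorem up to the threshold}\label{sec3}

We first bound entire solutions from above, and establish the positivity of a quadratic form in three variables. We then derive an energy inequality in which this form appears with the opposite sign.

Multiplying $x$ by $2a$ and $t$ by $4a^2$, we may assume that
\[
\phi=\frac1{2a}\mathbf 1_{[-a,a]},\qquad 0<\mu\le\nu:=\sqrt{a^2+9}\approx5.06274 .
\]
In the variable $k=2\pi\xi$, the operator $f\mapsto-\nu\,\phi*f$ has the symbol
\[
m(k)=-\nu\,\frac{\sin ak}{ak}.
\]
Since $\sin a=-a/\nu$ and $\cos a=-3/\nu$, we have $m(1)=1$ and $m'(1)=2$. The critical wave is now $\cos x$. We set
\[
Af(x)=\frac{f(x+\pi/2)+f(x-\pi/2)}2,\qquad Bf(x)=\frac{f(x+\pi/2)-f(x-\pi/2)}2 .
\]
The symbols of $A$ and $B$ are $\cc$ and $i\sn$, where $\cc=\cos(\pi k/2)$ and $\sn=\sin(\pi k/2)$.

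Until the end of the proof of the Liouville statement, $u$ is a bounded solution of (\ref{eq}) in $\R^2$ with $\inf u>0$. By parabolic estimates, $u$ is smooth and all its derivatives are bounded.

\subsubsection*{Explicit bounds for entire solutions}

We apply the maximum principle to $(\log u)_{xx}$, in the manner of Li and Yau \cite{ly}.

\begin{lem}\label{bounds}
There holds $u\le3.61$ and $Au\le2.4$ in $\R^2$.
\end{lem}

\noindent{\bf Proof.} Let $M=\sup u$, $w=\log u$, $W=w_{xx}$ and $b=-\inf W\ge0$. Omitting $t$, we have
\[
\log M\ge w(x+y)\ge w(x)+w_x(x)\,y-by^2/2\quad\hbox{for all }y\in\R.
\]
Hence $w_x^2\le2b\log(M/u)$, and
\begin{equation}\label{gauss}
|u_x|\le M\sqrt{b/e},\qquad u(x+y)+u(x-y)\ge2u(x)\,e^{-by^2/2}.
\end{equation}
The function $W$ solves
\[
W_t=W_{xx}+2w_xW_x+2W^2-\frac{\mu}{2a}\big(u_x(x+a)-u_x(x-a)\big).
\]
Along a minimizing sequence for $W$, we have $W_t\to0$, $W_x\to0$ and $\liminf W_{xx}\ge0$. Therefore $2b^2\le(\nu M/a)\sqrt{b/e}$. Along a maximizing sequence for $u$, (\ref{eq}) similarly gives $\limsup\phi*u\le1$. By (\ref{gauss}),
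\begin{equation}\label{mass}
M\int_0^ae^{-by^2/2}dy\le a.
\end{equation}
Eliminating $M$, we obtain
\[
b\int_0^{a\sqrt b}e^{-y^2/2}dy\le\frac{\nu}{2\sqrt e}<1.536 .
\]
The left side increases with $b$ and exceeds $1.54$ at $b=1.23$. Thus $b<1.23$. The integral in (\ref{mass}) is then larger than $1.13$, so $M<3.61$.

Next, let the subscripts $\pm$ denote values at $x_\pm=x\pm\pi/2$. The interval $[x_\pm-a,x_\pm+a]$ contains the disjoint intervals $[x_\pm-2,x_\pm+2]$ and $[x_\mp-0.9,x_\mp+0.9]$. The integrals of $e^{-by^2/2}$ over $[0,2]$ and $[0,0.9]$ exceed $1$ and $3/4$. By (\ref{gauss}),
\[
a\,(\phi*u)_\pm\ge u_\pm+\tfrac34u_\mp .
\]
As $u_+^2+u_-^2+\frac32u_+u_-\ge\frac78(u_++u_-)^2$, the function $U=Au$ satisfies
\[
U_t-U_{xx}\le\mu\,U\Big(1-\frac{7U}{4a}\Big).
\]
It follows that $\sup U\le4a/7<2.4$.\hfill$\Box$

\subsubsection*{A nonnegative quadratic form}

Define the following even functions of $k$:
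\[
\Omega=k^2(2-m-3\cc^2)-\sn^2,\qquad \Gamma=\cc^2-\frac{1-m}{1+\nu},\qquad
\Lambda=0.55\,\sn^2(k-\sn)^2,\qquad \omega=\frac{k^2}{10}-\cc .
\]

\begin{lem}\label{form}
For all real numbers $k,\zeta,\Sigma,V$,
\[
F_k(\zeta,\Sigma,V):=\frac4{11}\zeta^2-2\Gamma\zeta V+\frac45\big(\cc\,(\zeta+k^2V)-\Sigma\big)^2+\frac\omega4\Sigma^2+(\Omega-\Lambda)V^2\ \ge\ 0 .
\]
\end{lem}

\noindent{\bf Proof.} By symmetry and continuity, we may take $k>0$, $k\ne1$. Write $Y=\cc(\zeta+k^2V)-\Sigma$.

\medskip\noindent\emph{Step 1: $0<k<1$.} With $\zeta'=\zeta-\frac{11}4\Gamma V$, we have
\[
F_k=\tfrac4{11}\zeta'^2+\tfrac45Y^2+\tfrac\omega4\Sigma^2+\big(\Omega-\Lambda-\tfrac{11}4\Gamma^2\big)V^2,\qquad
\Sigma=\cc\,\zeta'-Y+\cc\big(k^2+\tfrac{11}4\Gamma\big)V .
\]
The Cauchy-Schwarz inequality with the weights $\frac{11}4\cc^2$, $\frac54$, $\frac{11}4\sn^2$, whose sum is $4$, gives
\[
\frac{\Sigma^2}4\le\frac4{11}\zeta'^2+\frac45Y^2+\frac{4\cc^2}{11\sn^2}\Big(k^2+\frac{11}4\Gamma\Big)^2V^2 .
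\]
Since $\omega\ge-\cc\ge-1$, it suffices to prove that
\begin{equation}\label{low}
\Omega\ge\Lambda+\frac{11}4\Gamma^2+\frac{4\cc^3}{11\sn^2}\Big(k^2+\frac{11}4\Gamma\Big)^2 .
\end{equation}
The entire functions $\Omega=\sum\Omega_jk^{2j}$ and $\Gamma=\sum\Gamma_jk^{2j}$ vanish at $0$ and $1$, and $\Omega'(1)=0$. Dividing their Taylor series, we find
\begin{align*}
\frac{\Omega}{k^2(1-k^2)^2}&=1.595-1.411k^2+0.496k^4-0.097k^6+r_1,\\
\frac{-\Gamma}{k^2(1-k^2)}&=0.153+0.048k^2-0.046k^4+r_2,
\end{align*}
with $|r_1|,|r_2|<0.05$. Indeed, because of the zeros at $1$, the coefficients of the quotients can be written as tails of the original series. The omitted terms are therefore bounded, respectively, by
\begin{align*}
\sum_{j\ge7}\binom{j-5}2|\Omega_j|&\le\sum_{j\ge7}\binom{j-5}2\frac{\nu a^{2j-2}}{(2j-1)!}<0.023,\\
\sum_{j\ge5}(j-4)|\Gamma_j|&\le\sum_{j\ge5}(j-4)\frac{a^{2j}}{(2j+1)!}<0.041 .
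\end{align*}
With $p=k^2(1-k^2)^2$, this yields $\Omega\ge0.53\,p$ and $0\le-\Gamma\le0.22\,k^2(1-k^2)$. We also have the elementary bounds
\[
k\le\sn\le2k-k^2\le0.6\,(1+k),\qquad \cc\le1-k^2,\qquad \cc\le\Big(\frac{2\sn}{\pi k}\Big)^2 .
\]
The three terms on the right of (\ref{low}) are thus at most $0.2\,p$, $0.14\,p$ and $0.15\,p$. This proves (\ref{low}).

\medskip\noindent\emph{Step 2: a reduction for $k>1$.} Clearly $\omega>0$ on $[1,3]$ and on $[4,+\infty)$. On $[3,4]$ the function $\omega$ is convex, and its tangent at $11/3$ gives $\omega\ge0.46$. Set $N=5/4+4/\omega$. For any $\tau\in\R$,
\[
\frac45Y^2+\frac\omega4\Sigma^2\ge\frac{\cc^2(\zeta+k^2V)^2}{N}\ge\cc^2\big(2\tau V(\zeta+k^2V)-\tau^2NV^2\big).
\]
Minimizing in $\zeta$, we get $F_k\ge P_\tau V^2$, where
\[
P_\tau=\Omega-\Lambda+\cc^2(2\tau k^2-\tau^2N)-\tfrac{11}4(\Gamma-\tau\cc^2)^2 .
\]

\noindent\emph{Step 3: $k=1+\epsilon$ with $0<\epsilon\le0.7$.} We take $\tau=\epsilon$ and set
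\[
f=\frac{1-\cos a\epsilon+3\epsilon-(3/a)\sin a\epsilon}{\epsilon^2},\qquad h=\frac{\cc^2}{\epsilon^2}=\frac{1-\cos\pi\epsilon}{2\epsilon^2}\in[1.6,\,2.47].
\]
Then $km=1+3\epsilon-\epsilon^2f$, so that
\[
\frac\Omega{\epsilon^2}=kf-1-(3k^2-1)h,\qquad
\frac{\Gamma-\epsilon\cc^2}\epsilon=\epsilon(1-\epsilon)h+\frac{2-\epsilon f}{(1+\nu)k}.
\]
The alternating Taylor bounds for the sine and cosine give
\begin{align*}
f&\ge8.315\,k-11.526\epsilon^2-6.916\epsilon^3+6.389\epsilon^4+2.738\epsilon^5-1.898\epsilon^6-0.633\epsilon^7,\\
h&\le2.468-2.029\epsilon^2+0.668\epsilon^4 .
\end{align*}
We multiply out, and absorb the powers higher than $\epsilon^5$ using $\epsilon\le0.7$:
\[
\Omega/\epsilon^2\ge2.37+1.8\epsilon-6.6\epsilon^2-6.3\epsilon^3+4.2\epsilon^4+2.8\epsilon^5 .
\]
Likewise $8.315-11.53\epsilon^2\le f/k\le8.316$. Since $1/1.7\le1/k\le1-\epsilon/2$,
\[
-\frac12\le0.19+0.22\epsilon-1.6\epsilon^2\le\frac{\Gamma-\epsilon\cc^2}\epsilon\le0.33+0.94\epsilon-2.47\epsilon^2+1.91\epsilon^3\le\frac12 .
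\]
With $\beta=\pi^2/8$, we have $1-\beta\epsilon^2\le\sn\le e^{-\beta\epsilon^2}$. Hence
\[
0\le\sn(k-\sn)\le\epsilon(1+\beta\epsilon)e^{-\beta\epsilon^2}\le\epsilon\,e^{\beta/4},
\]
and $\Lambda\le1.02\,\epsilon^2$. Lastly, $\omega\ge0.4\epsilon+\epsilon\sqrt h\ge1.6\epsilon$, whence
\[
\cc^2(2\epsilon k^2-\epsilon^2N)\ge\epsilon^3h\,(2\epsilon^2+2.75\epsilon-0.5)\ge\epsilon^2(3.2\epsilon^3+4.4\epsilon^2-1.24\epsilon).
\]
Adding these estimates, we conclude that
\[
P_\epsilon/\epsilon^2\ge0.66+(4.2\epsilon^4-2.2\epsilon^2)+\epsilon\,(2.8\epsilon^4-3.1\epsilon^2+0.56)\ge0.66-0.29-0.3\epsilon>0 .
\]

\noindent\emph{Step 4: $k\ge1.7$.} We take $\tau=1$. Then
\[
P_1=E+\sn^2J-\cc^2N-\frac{11}4\Big(\frac{1-m}{1+\nu}\Big)^2,
\]
where $E=k\big(k+\frac\nu a\sin ak\big)$ and $J=k^2-1-0.55(k-\sn)^2$. Since $|m|\le0.731$, the last subtracted term is less than $0.23$.

On an interval with left endpoint $k_1$, set $\sn_*=\max(0,\max(-\sn))$ and $\cc_*=\max|\cc|$. We have
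\[
E\ge k_1\Big(k_1+\frac\nu a\min\sin ak\Big),\qquad J\ge k_1^2-1-0.55(k_1+\sn_*)^2 .
\]
If the interval lies in $[1.7,3]$, then $\cc^2N\le\frac54\cc_*^2+4\cc_*^2/(\cc_*+k_1^2/10)$. For $k\ge3$ we have $N\le10$ by Step 2, and for $k\ge3.85$ we use $\omega\ge k^2/10-1$. These rules give the following table.
\[
\begin{array}{c|c|c|c}
k& E\ge&\sn^2J\ge&\cc^2N\le\\ \hline
{}[1.7,1.75]&4.16&0&3.89\\
{}[1.75,2.1]&4.69&0&4.32\\
{}[2.1,2.3]&4.41&-0.04&3.96\\
{}[2.3,2.4]&4.27&-0.11&3.23\\
{}[2.4,2.5]&3.68&-0.28&2.71\\
{}[2.5,2.6]&3.14&-0.51&2.13\\
{}[2.6,3]&3.53&-1.37&1.53\\
{}[3,3.4]&5.27&-0.80&3.46\\
{}[3.4,3.85]&11.56&-0.09&10\\
{}[3.85,+\infty)&10.04&0&9.55
\end{array}
\]
In each row $E+\sn^2J-\cc^2N\ge0.27$. Hence $P_1>0$, and the lemma is proved.\hfill$\Box$

\subsubsection*{Localization}

Set $v=u-1$. Since $v$ need not decay, we integrate against a cutoff. Let $Q_R=[-R,R]^2$. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $Q_1$ and supported in $Q_2$, and put
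\[
\chi_R(t,x)=\chi(t/R,x/R),\qquad \mathcal E_R=\frac1R\iint_{Q_{3R}\setminus Q_{R/2}}v^2 .
\]
The letter $K$ denotes constants independent of $R$. We write $H_1\lesssim H_2$ if
\[
\iint\chi_R^2\,(H_1-H_2)\le K\mathcal E_R\quad\hbox{for all large }R,
\]
and $H_1\simeq H_2$ if this holds in both directions.

Call a function $f$ \emph{controlled} if there are $K$ and $r$ such that $\|f\|_{L^2(P+Q_1)}\le K\|v\|_{L^2(P+Q_r)}$ for all $P\in\R^2$. As $|v_t-v_{xx}|\le K\phi*|v|$, interior $L^2$ estimates show that $v$, $v_t$, $v_x$ and $v_{xx}$ are controlled. This property is preserved by multiplication by bounded functions, and by convolution in $x$ with compactly supported finite measures.

The derivatives of $\chi_R$, and its increments over bounded distances, are $O(1/R)$. They are supported within a bounded distance of $Q_{2R}\setminus Q_R$. Therefore, for smooth controlled $f_1$ and $f_2$,
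\[
(f_1f_2)_t\simeq0,\qquad(f_1f_2)_x\simeq0,\qquad A(f_1f_2)\simeq f_1f_2,\qquad f_1\,Tf_2\simeq f_2\,Tf_1 .
\]
Here $T$ is the convolution with any even compactly supported finite measure. In particular,
\begin{equation}\label{null}
v_t\,Tv\simeq0,\qquad v_tv_{xx}\simeq0,\qquad v_tv^2\simeq0 .
\end{equation}

\subsubsection*{The energy inequality}

Let $\kappa=\nu/\mu\ge1$, and define
\[
g=v+\nu\,\phi*v,\quad z=ug,\quad C=Av,\quad S=Bv,\quad U=1+C,\quad Z=Az,\quad Y=UC-\frac Z2 .
\]
Note that $A(v^2)=C^2+S^2$ and $A(v^3)=C^3+3CS^2$. Equation (\ref{eq}) and its image under $A$ read
\begin{align}
\kappa(v_t-v_{xx})&=u(v-g)=v+v^2-z,\label{ev}\\
\kappa(C_t-C_{xx})&=UC+S^2-Z.\label{eC}
\end{align}

\begin{lem}\label{energy}
There holds $z^2+Y^2\lesssim0$.
\end{lem}

\noindent{\bf Proof.} \emph{Step 1: the cubic terms.} Multiply (\ref{ev}) by $v+g$ and (\ref{eC}) by $C$. Using (\ref{null}), we get
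\begin{align*}
\kappa\,v_x(v+g)_x+ug^2&\simeq v^2+v^3\simeq S^2+UC^2+3CS^2,\\
CS^2&\simeq\kappa\,C_x^2-UC^2+CZ .
\end{align*}
With $H=\kappa\big(v_x(v+g)_x-3C_x^2\big)-S^2$, it follows that
\begin{equation}\label{id}
ug^2-3CZ+2UC^2+H\simeq0 .
\end{equation}
Let $\theta=\frac12-\frac1{1+\nu}>\frac13$, and split
\[
ug^2=\theta\,\frac{z^2}u+\frac{z^2}{2u}+\frac{zg}{1+\nu}.
\]
By the Cauchy-Schwarz inequality, $z^2/u\simeq A(z^2/u)\ge Z^2/U$. Moreover,
\[
\frac{Z^2}{2U}-3CZ+2UC^2=\frac{2Y^2}U-CZ,\qquad CZ\simeq z\,A^2v .
\]
Let $Gv=A^2v-g/(1+\nu)$, so that the operator $G$ has the symbol $\Gamma$. Then (\ref{id}) implies
\[
\theta\,\frac{z^2}u+\frac{2Y^2}U-z\,Gv+H\lesssim0 .
\]
By Lemma \ref{bounds}, there is a constant $\eta>0$ such that $\theta/u\ge\frac1{11}+\eta$ and $2/U\ge\frac45+\eta$.

\medskip\noindent\emph{Step 2: the time derivative.} Set $\zeta=z/2+\kappa v_t$ and $\Sigma=S^2$. Multiplying (\ref{ev}) by $v_t$ gives $\kappa v_t^2+zv_t\simeq0$, that is, $z^2\simeq4\zeta^2$. Also $z\,Gv\simeq2\zeta\,Gv$ by (\ref{null}), and $Y=A\zeta-\kappa C_{xx}-\Sigma$ by (\ref{eC}). Hence
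\begin{equation}\label{one}
\eta\,(z^2+Y^2)+\frac4{11}\zeta^2-2\zeta\,Gv+\frac45\big(A\zeta-\kappa Av_{xx}-\Sigma\big)^2+H\lesssim0 .
\end{equation}

\noindent\emph{Step 3: $\Sigma$ is a square.} Pointwise, we have $(BS)^2\le A\Sigma$ and
\[
\tfrac25S_x^2\le(BS)^2+\tfrac23(S_x-BS)^2 .
\]
Multiply the latter inequality by $\Sigma/4$. Since $\Sigma_x^2=4\Sigma S_x^2$ and $\Sigma/6\le3.61^2/24<0.55$, we obtain
\begin{equation}\label{two}
\frac1{40}\Sigma_x^2-\frac14\Sigma\,A\Sigma-0.55\,(Bv_x-B^2v)^2\le0 .
\end{equation}

\noindent\emph{Step 4: Fourier transform.} Adding $1/\kappa$ times (\ref{two}) to (\ref{one}) gives
\[
\eta\,(z^2+Y^2)+\mathcal Q[\zeta,\Sigma,v]\lesssim0,
\]
where $\mathcal Q$ is a translation invariant quadratic expression in its three arguments. For arbitrary test functions $\zeta,\Sigma,v$, Plancherel's theorem expresses $\int\mathcal Q\,dx$ through the Hermitian extension of the real form
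\begin{align*}
&\frac4{11}\zeta^2+\frac45\big(\cc(\zeta+k^2V)-\Sigma\big)^2\\
&\qquad+\frac1\kappa\Big(k^2(2-m-3\cc^2)V^2-2\Gamma\zeta V+\frac\omega4\Sigma^2\Big)-\Big(\frac{\sn^2}{\kappa^2}+\frac\Lambda{\kappa^3}\Big)V^2,
\end{align*}
evaluated at $(\hat\zeta,\hat\Sigma,\kappa\hat v)$. Since $\kappa\ge1$, this form is at least $F_k/\kappa$, which is nonnegative by Lemma \ref{form}. Applying this at each time, we find
\[
\iint\mathcal Q[\chi_R\zeta,\chi_R\Sigma,\chi_Rv]\ge0 .
\]
The functions $\zeta$, $\Sigma$ and $\Sigma_x$ are controlled. Pulling $\chi_R$ out of any linear factor of $\mathcal Q$ thus leaves a remainder whose $L^2$ norm is at most $KR^{-1}\|v\|_{L^2(Q_{3R}\setminus Q_{R/2})}$. This remainder is supported within a bounded distance of $Q_{2R}\setminus Q_R$. Consequently $0\lesssim\mathcal Q[\zeta,\Sigma,v]$, and the lemma follows.\hfill$\Box$

\subsubsection*{End of the proofs of Theorems \ref{th1} and \ref{th2}}

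Let $I(R)=\iint_{Q_R}(z^2+Y^2)$. Lemma \ref{energy} gives $I(R)\le K\mathcal E_R$ for large $R$. To estimate $\mathcal E_R$, rewrite (\ref{eC}) as
\begin{equation}\label{Av}
A(v^2)=Z-C+\kappa(C_t-C_{xx}).
\end{equation}
Integrate this against a rescaled nonnegative cutoff, equal to $1$ on $Q_{4R}\setminus Q_{R/3}$ and supported in $Q_{5R}\setminus Q_{R/4}$. Since $|C|\le(|Y|+|Z|)/\inf u$, we get
\[
R\,\mathcal E_R\le K\iint_{Q_{5R}\setminus Q_{R/4}}(|Y|+|Z|)\le KR\,\big(I(6R)-I(R/5)\big)^{1/2}.
\]
Thus, for some fixed $K$ and all large $R$,
\begin{equation}\label{cacc}
I(R)\le K\big(I(6R)-I(R/5)\big)^{1/2}.
\end{equation}
By iteration, $I(R)/K^2\le(I(6^nR)/K^2)^{2^{-n}}$. As $I(R)=O(R^2)$, letting $n\to+\infty$ shows that $I\le K^2$. The right side of (\ref{cacc}) then tends to $0$ as $R\to+\infty$, so $I\equiv0$. Hence $z=Y=0$, and therefore $Z=C=0$. Now (\ref{Av}) gives $v\equiv0$. This is the Liouville statement.

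Every positive bounded solution of (\ref{stat}) has a positive infimum \cite[Lemma 2.1]{hr}. So there is no pattern for $\mu\le\mu_c$, and Theorem \ref{th1} is proved.

Finally, return to the original variables and let $u$ solve the Cauchy problem. Fix $c<c'<2\sqrt\mu$. By \cite[Theorems 1.2 and 1.3]{hr}, $u$ is bounded and
\[
\liminf_{t\to+\infty}\ \min_{|x|\le c't}u(t,x)>0 .
\]
If $t_n\to+\infty$ and $|x_n|\le ct_n$, a subsequence of $u(\cdot+t_n,\cdot+x_n)$ therefore converges locally uniformly to a bounded entire solution with a positive infimum. This limit is $1$, which proves (\ref{conv}).\hfill$\Box$

\begin{rem}\label{robust}{\rm
There is $\delta>0$ such that Theorems \ref{th1} and \ref{th2} hold, with $\mu_c=\mu_c(\phi)$, for every kernel satisfying (\ref{hyp}) which is nonincreasing on $(0,+\infty)$, bounded by $1+\delta$ and supported in $[-\frac12-\delta,\frac12+\delta]$.

Indeed, as $\delta\to0$, such kernels tend to $\phi_0$ in $L^1(\R)$ and locally uniformly in $(-\frac12,\frac12)$. Their thresholds and critical frequencies converge as well. Rescale a critical frequency to $k=1$, let $\nu$ be the rescaled threshold, and set $m(k)=-\nu\hat\phi(k/2\pi)$. Lemma \ref{bounds} persists, because $|(\phi*u)_{xx}|\le2\|\phi\|_\infty\sup|u_x|$ and its numerical inequalities are strict.

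We still have $m(0)=-\nu$, $m(1)=1$ and $m'(1)=2$, so $\Omega$ and $\Gamma$ keep their zeros at $0$ and $1$. Since $m$ converges in $C^\infty_{loc}$, the quotients estimated in Steps 1 and 3 of Lemma \ref{form} converge uniformly. Since $m$ converges uniformly on $\R$, so does $P_1/k^2$ on $[1.7,+\infty)$. All these estimates had a positive margin, so Lemma \ref{form} persists too. The rest of the proof is unchanged.}
\end{rem}

\section{The exact threshold at a given period}\label{sec4}

We now prove non-existence in Theorem \ref{th3}. The equation forces the third moment of a pattern to be large, and a Fourier series estimate shows that this is impossible.

Rescale so that $L=2\pi$, and let $\langle\cdot\rangle$ denote the mean over a period. Set $\phi_n=\hat\phi(n/2\pi)$ and $\epsilon=-\phi_1$. The condition $\mu\le\mu^*$ becomes $\mu\epsilon\le1$.

The kernel $\phi$ is an average of the kernels $\frac1{2r}\mathbf 1_{[-r,r]}$, $r>0$. Since $(\sin y)/y>-0.22$, we have $\epsilon<1/4$. Moreover, $\frac1{2r}\mathbf 1_{[-r,r]}\ge\frac1{2r}(1-|x|/r)_+$, and the latter function has mass $1/2$ and a nonnegative Fourier transform. Hence
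\begin{equation}\label{half}
\langle\rho\,\phi*\rho\rangle\ge\tfrac12\quad\hbox{for all continuous $2\pi$-periodic $\rho\ge0$ with }\langle\rho\rangle=1 .
\end{equation}

Suppose that $u$ is a $2\pi$-periodic pattern. Write $u=\bar u\rho$ with $\bar u=\langle u\rangle$, and set
\[
v=\rho-1=\sum_{n\ne0}v_ne^{inx},\qquad\sigma=\langle v^2\rangle>0,\qquad D=\langle v'^2\rangle\ge\sigma .
\]
The equation is $\rho''=\mu\rho\,(\bar u\,\phi*\rho-1)$. Taking the mean and using (\ref{half}), we get
\begin{equation}\label{mean}
1/\bar u=\langle\rho\,\phi*\rho\rangle\ge\max\big(\tfrac12,\,1-\epsilon\sigma\big).
\end{equation}
Multiplying the equation by $\rho''/\rho$ gives
\[
\langle\rho''^2/\rho\rangle=-\mu\bar u\sum_n n^2\phi_n|v_n|^2\le\bar uD .
\]
Since $D=-\langle\rho''(v-\sigma)\rangle$, the Cauchy-Schwarz inequality yields
\[
D/\bar u\le\langle\rho\,(v-\sigma)^2\rangle=\sigma-\sigma^2+\langle v^3\rangle .
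\]
By (\ref{mean}), the left side is at least $\sigma(1-\epsilon\sigma)+(D-\sigma)/2$. Therefore
\begin{equation}\label{third}
\langle v^3\rangle\ge(1-\epsilon)\sigma^2+\tfrac12(D-\sigma).
\end{equation}

On the other hand, $\langle v^3\rangle=6\,{\rm Re}\sum_{n\ge2}\overline{v_n}\,q_n$, where $q_n=\sum_{j=1}^{n-1}v_jv_{n-j}$. As in Carleman's proof of the isoperimetric inequality \cite{c}, we use $|q_n|^2\le(n-1)\sum_{j=1}^{n-1}|v_j|^2|v_{n-j}|^2$. This gives
\[
\sum_{n\ge2}\frac{|q_n|^2}{n^2-1}\le\frac13\Big(\frac\sigma2\Big)^2,\qquad\hbox{while}\qquad\sum_{n\ge2}(n^2-1)|v_n|^2=\frac{D-\sigma}2 .
\]
Hence
\[
\langle v^3\rangle\le\sigma\sqrt{\tfrac32(D-\sigma)}\le\tfrac34\sigma^2+\tfrac12(D-\sigma).
\]
Since $\epsilon<1/4$, this contradicts (\ref{third}). Theorem \ref{th3} is proved.\hfill$\Box$

\section{Patterns far below the Turing threshold}\label{sec5}

To prove Theorem \ref{th4}, we make a narrow dip in a wide positive definite kernel. The dip has little effect on the constant state, but it can trap a concentrated population.

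Let $\psi(x)=-\frac12\cos x\ \mathbf 1_{[-\pi,\pi]}(x)$ and, for $L\ge4\pi$, define
\[
\phi(x)=\frac1L\Big[\Big(1-\frac{|x|}L\Big)_++\psi(x)\Big].
\]
Since $\int\psi=0$, this kernel satisfies (\ref{hyp}). The triangle has a nonnegative Fourier transform, and $|\hat\psi(\xi)|\le2\pi^2\xi^2\int x^2|\psi|$. It follows that $\mu_c\ge L/6$. Also $\hat\phi(1/L)=\hat\psi(1/L)/L<0$ for large $L$, because $\int x^2\psi>0$. So $\mu_c<+\infty$. It remains to find a pattern at a value of $\mu$ which is bounded independently of $L$.

Set $\eta=10^{-3}$. Let $\mathcal K$ be the closed convex set of even, continuous, $L$-periodic functions $\rho\ge0$ with mass $1$ per period and $\int_{-1/2}^{1/2}\rho\ge1-\eta$. For $\rho\in\mathcal K$, let $W=\psi*\rho$, so that $|W|\le1/2$.

The mass of $\rho$ in $[-\frac12,\frac12]$ contributes $-\frac p2\cos x$ to $W(x)$ when $|x|\le\pi-\frac12$, where $p=\int_{-1/2}^{1/2}\rho(y)\cos y\,dy\ge\frac12$. Its contribution is nonnegative when $\pi-\frac12\le|x|\le L/2$. The remaining mass contributes at most $\eta/2$ in absolute value. Thus
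\begin{equation}\label{gap}
\min_{1/4\le|x|\le L/2}W-\max_{|x|\le1/8}W\ge\tfrac14\big(\cos\tfrac18-\cos\tfrac14\big)-\eta\ge2\eta .
\end{equation}

For $\gamma\ge16\pi^2/\eta$, let $E$ be the principal $L$-periodic eigenvalue of $-\partial_x^2+\gamma W$. Let $\tilde\rho>0$ be its eigenfunction of mass $1$, which is even. Comparison with the Dirichlet problem in $(-\frac18,\frac18)$ gives $E\le16\pi^2+\gamma\max_{|x|\le1/8}W$. By (\ref{gap}),
\[
\tilde\rho''=(\gamma W-E)\tilde\rho\ge\eta\gamma\,\tilde\rho\quad\hbox{for }\tfrac14\le|x|\le\tfrac L2 .
\]
Multiply by a fixed smooth function $\vartheta\ge0$ which vanishes for $|x|\le1/4$ and equals $1$ for $|x|\ge1/2$. Integrating over a period gives $\eta\gamma\int\vartheta\tilde\rho\le\|\vartheta''\|_\infty$. We can therefore fix $\gamma$, independently of $L$, so that $\tilde\rho\in\mathcal K$.

The map $\rho\mapsto\tilde\rho$ is continuous for the uniform norm, since $E$ is simple. Its image is relatively compact, since $|\tilde\rho''|\le\gamma\tilde\rho$. Schauder's theorem provides $\rho\in\mathcal K$ such that
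\[
\rho''=(\gamma\,\psi*\rho-E)\,\rho,\qquad|E|\le\gamma/2 .
\]
This function is positive, and it is not constant by the definition of $\mathcal K$. The translates of the triangle by multiples of $L$ add up to $1$, so $\phi*\rho=(1+\psi*\rho)/L$. Hence $u=\gamma L\rho/\mu$ solves (\ref{stat}) with $\mu=\gamma+E\in[\gamma/2,3\gamma/2]$. We have $\mu/\mu_c\le9\gamma/L$, and Theorem \ref{th4} follows by taking $L$ large.\hfill$\Box$

\end{document}
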